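\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\A{{\cal A}}
\def\R{{\cal R}}
\def\Oo{{\cal O}}
\def\Co{\mathbb{C}}
\def\Na{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\sphere{\mathbb{S}}
\def\id{{\rm id}}
\def\Hom{{\rm Hom}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\def\bs{\backslash}
\def\pf{\noindent{\it Proof}. }
\def\fidi{\hskip5pt \vrule height4pt width4pt depth0pt \par\medskip}

\begin{document}

\title{Bijectivity of the canonical map for quantum double coset bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $K$ and $L$ be closed subgroups of a compact connected Lie group $G$, both
quantized by quotient coalgebras of $\A(G_q)$, with $q$ not a root of unity. We
prove that if $L$ acts freely on $K\bs G$, then the quantum fibration over
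$K\bs G/L$ is a principal coalgebra Galois extension. When the branching rules
are the classical ones, the converse holds up to finite stabilizers.
\end{abstract}

\medskip
\noindent
{\bf Math.Subj.Classification}: 16T15, 17B37, 58B32, 58B34

\section{Introduction}

In the algebraic theory of quantum principal bundles the freeness of an action is
expressed by the bijectivity of the canonical map \cite{Sch}. Quantum groups have
few quantum subgroups, so the structure group often has to be a quotient coalgebra
rather than a quotient Hopf algebra. This leads to the coalgebra Galois extensions
of \cite{BH1} and to the principal extensions of \cite{BH2}. The fibration of a
quantum group over one of its homogeneous spaces is well understood in these terms
\cite{MS}.

Fibrations $K\bs G\to K\bs G/L$ over double coset spaces are harder. The model
example is the deformation of $\sphere^7\to\sphere^4$ found by Bonechi, Ciccoli and
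Tarlini \cite{BCT}, where $G=U(4)$, $K=U(3)$ and $L$ is a diagonal copy of $SU(2)$.
Its coaction is not multiplicative, so the Galois property cannot be checked on
generators. Bonechi, Ciccoli, D\c abrowski and Tarlini \cite{BCDT} proved it by
constructing the translation map recursively from the relations of the quantum
seven--sphere.

For a cosemisimple structure coalgebra it is now known that surjectivity of the
canonical map implies principality \cite{Brz,SS}, and there is a formula for a
strong connection \cite{BB}. Surjectivity has been verified for other particular
bundles, such as the symplectic instanton of \cite{LPR}, and for families with a
homogeneous base \cite{COB}. The bundle of \cite{BCT} has also been used to build a
quantum twistor fibration \cite{BS}. We know of no result, however, that derives
the Galois property of a general quantum double coset bundle from the freeness of
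the classical action. Continuity in $q$ does not give it, since the canonical map
acts between infinite dimensional spaces.

In this paper we prove such a result. If $L$ acts freely on $K\bs G$, then the
quantum bundle is principal. This holds for every compact connected $G$, every
complex $q\neq0$ that is not a root of unity, and all quantizations of $K$ and $L$
by cosemisimple quotient coalgebras whose homogeneous spaces have the classical
Peter--Weyl multiplicities. Neither quotient needs to be a Hopf algebra.

We also prove a converse. If the quantum bundle is Galois, then the classical action
is free on a dense open set, and if the branching rules are the classical ones then
all its stabilizers are finite. In the remaining case of finite stabilizers the
classical action does not determine the answer, as we show by an example. As an
application, the instanton bundle extends to an $SU_q(n)$--coaction on each quantum
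Stiefel manifold $U_q(k)\bs U_q(2n)$, and for $n\geq2$ this coaction is Galois
exactly when $k\leq3$. The case $n=2$, $k=3$ is the theorem of \cite{BCDT}.

The proof uses no presentation of the total space or of the base. We show that a
failure of surjectivity can be seen in a finite module, by reduction to a finite
field. Counting homomorphisms into that module gives a linear functional on the
representation ring of $G$, and classical freeness forces this functional to
vanish. The idea of detecting freeness in the representation ring comes from Atiyah
and Segal \cite{AS}; see \cite{Ph} for its role in operator algebras.

\section{The quantum homogeneous spaces}

In this section we fix the notation and say what is meant by a quantization of a
subgroup. Let $G$ be a compact connected Lie group with maximal torus $T$, and let
$q\in\Co^\times$ not be a root of unity. We write $H=\A(G_q)$ for the standard Hopf
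algebra of matrix coefficients of the finite dimensional modules of the quantized
enveloping algebra whose weights are characters of $T$ \cite{BG,J}. It is
cosemisimple and its antipode $S$ is bijective. Its simple comodules $V_\lambda$ have
the same highest weights and characters as the irreducible representations of $G$.
We use one letter for an $H$--comodule and for the representation of $G$ with the
same character.

Unless it is one of our algebras, a comodule is a finite dimensional right comodule
with a chosen basis. Its matrix $u$ is defined by $e_j\mapsto\sum_i e_i\ot u_{ij}$.
For a matrix $a$ we write $a_1$ and $a_2$ for the matrices with entries
$a_{ij}\ot1$ and $1\ot a_{ij}$. Thus $\Delta u=u_1u_2$ and $u^{-1}=S(u)$. If $X$ has
matrix $u$, then $\bar u=(u^t)^{-1}=S^{-1}(u)^t$ is the matrix of a dual comodule
$\bar X$.

By a \emph{right quotient} of $H$ we mean a coalgebra $C=H/\R$, where $\R$ is a
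coideal and a right ideal. \emph{Left quotients} are defined with left ideals. Every
$H$--comodule restricts to a comodule over such a quotient. We say that a right or
left quotient $C$ \emph{quantizes} a closed subgroup $L\subset G$ if $C$ is
cosemisimple and
\begin{equation}\label{flat}
\dim\Hom^C(\Co,V_\lambda)=\dim V_\lambda^L\qquad\mbox{for all }\lambda\;.
\end{equation}
Condition (\ref{flat}) says that the quantum homogeneous space is a flat deformation
of the classical one. For $q>0$ cosemisimplicity is automatic when $\R$ is invariant
under $*\circ S$, because the annihilator of $\R$ then acts as a $*$--algebra on
every unitary comodule. We call the quantization \emph{strict} if, whenever an
$H$--comodule embeds in another one over $C$, it also does so over $L$. Strictness
will be used only in one part of the converse.

The usual Hopf algebra quotients are examples, such as the quotient $\A(U_q(k))$ of
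$\A(U_q(n))$, or the functions on a closed subgroup of $T$. The following example is
not a Hopf algebra quotient. Put $i'=n+1-i$. The formula
$\omega(t_{ij})=(-1)^{i-j}t_{i'j'}$ reverses the defining relations of $\A(SU_q(n))$,
and so defines an algebra antiautomorphism which preserves the coproduct. Let $r$ be
the composition
\begin{equation}\label{diag}
\A(U_q(2n))\longrightarrow\A(SU_q(n))\ot\A(SU_q(n))\longrightarrow\A(SU_q(n))\;,
\end{equation}
where the first map is restriction to the two diagonal blocks and the second is
$a\ot b\mapsto\omega(b)a$. It is a surjective coalgebra map, and it is right linear
for the action $c\cdot(a\ot b)=\omega(b)ca$. The corresponding subgroup consists of
the matrices ${\rm diag}(g,JgJ^{-1})$, where $g\in SU(n)$ and $J$ is antidiagonal with
alternating signs. For $n=2$ the map $r$ kills the generators of the right ideal of
\cite{BCT,BCDT} and sends the basis $r^{k,m,n}$ used there to the standard basis of
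$\A(SU_q(2))$. It is therefore the quotient which defines the instanton bundle.

In all these examples the simple $C$--comodules have the characters of the
irreducible representations of $L$, and restriction from $H$ to $C$ acts on weights
in the classical way. Hence all branching multiplicities are classical, and these
quantizations are strict.

From now on $r:H\to C$ is a right quotient quantizing $L$, and $r':H\to C'$ is a left
quotient quantizing $K$. We put $e=r(1)$ and $e'=r'(1)$. The algebra of functions on
the quantum space $K\bs G$ is
\begin{equation}\label{P}
P=\{p\in H\;|\;(r'\ot\id)\Delta p=e'\ot p\}\;.
\end{equation}
It is a subalgebra with $\Delta P\subset P\ot H$, and $r'(hp)=\eps(p)r'(h)$ for
$h\in H$, $p\in P$. For $K=U(3)\subset U(4)$ it is the algebra $\A(\sphere^7_q)$ of
\cite{VS}.

Let $X$ and $Y$ be $H$--comodules with matrices $u$ and $v$. A matrix $z$ with entries
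in $P$ is called \emph{equivariant from $X$ to $Y$} if
\begin{equation}\label{equiv}
\Delta z=v_2^{-1}z_1u_2\;.
\end{equation}
This means that $e_j\mapsto\sum_ie_i\ot z_{ij}$ is an $H$--colinear map $X\to Y\ot P$.
Products and inverses of equivariant matrices are equivariant. The next Lemma
contains the elementary facts that we shall need.

\begin{lemma}\label{basic}
\begin{itemize}
\item[a)] Two $H$--comodules which are isomorphic over $L$ are isomorphic over $C$.
The same holds for $K$ and $C'$.
\item[b)] $P$ is a direct summand of $H$ as a right $P$--module, and also as a left
$P$--module.
\item[c)] The map $\psi\mapsto v^{-1}\psi u$ is a bijection from $\Hom^{C'}(X,Y)$ onto
the equivariant matrices from $X$ to $Y$. Its inverse is $z\mapsto\eps(z)$.
\end{itemize}
\end{lemma}
\pf a) A $C$--comodule $W$ with matrix $c$ can be tensored on the right with an
$H$--comodule $X$: the matrix of $W\ot X$ is $(c_{ij}\cdot u_{kl})$. This operation is
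functorial in both factors. Evaluation and coevaluation therefore give
$\Hom^C(X,Y)\simeq\Hom^C(\Co,Y\ot X^*)$, and (\ref{flat}) implies
\begin{equation}\label{homs}
\dim\Hom^C(X,Y)=\dim\Hom_L(X,Y)\;.
\end{equation}
Write $\langle X,Y\rangle$ for this number. Over $C$ and over $L$ alike,
$\langle X,X\rangle-2\langle X,Y\rangle+\langle Y,Y\rangle$ is the sum of the squared
differences of the multiplicities of the simple objects in $X$ and in $Y$. So it
vanishes exactly when $X\simeq Y$. For $C'$ one tensors on the left.

b) The left $C'$--coaction $h\mapsto r'(h_{(1)})\ot h_{(2)}$ on $H$ is right
$P$--linear and its coinvariants are $P$. Next, from $S^{-1}(p_{(2)})p_{(1)}=\eps(p)$
we get $r'(S^{-1}p)=\eps(p)e'$ for $p\in P$. Hence the right $C'$--coaction
$h\mapsto h_{(2)}\ot r'(S^{-1}h_{(1)})$ is left $P$--linear, and it fixes $P$. If it
sends $h$ to $h\ot e'$, then applying $a\ot c\mapsto a_{(1)}\cdot c\ot a_{(2)}$ gives
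$e'\ot h=r'(h_{(1)})\ot h_{(2)}$, so $h\in P$. As $C'$ is cosemisimple, each of the two
coactions gives a projection onto its coinvariants with the required linearity.

c) The solutions of (\ref{equiv}) with entries in $H$ are the matrices
$z=v^{-1}\psi u$ with $\psi=\eps(z)$, as one sees by applying $\eps\ot\id$. If $\psi$
is $C'$--colinear, then $r'(z)=v^{-1}\cdot r'(v\psi)=\psi e'$, and (\ref{equiv}) shows
that $z$ has entries in $P$. Conversely, if $z$ has entries in $P$, then
$\psi\,r'(u)=r'(vz)=r'(v)\psi$. \fidi

\section{The principal bundle over the double coset space}

The coalgebra $C$ coacts on $P$ by $\Delta_r=(\id\ot r)\Delta$, and we have
$\Delta_r(pp')=\Delta_r(p)\Delta(p')$. The algebra of functions on the quantum double
coset space is $B=\{b\in P\,|\,\Delta_rb=b\ot e\}$. The canonical map is
$$
\chi:P\ot_BP\longrightarrow P\ot C\;,\qquad p'\ot p\mapsto p'\Delta_r(p)\;.
$$
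The extension $B\subset P$ is \emph{Galois} if $\chi$ is bijective. Since $S$ is
bijective, so is the entwining map $c\ot p\mapsto p_{(0)}\ot c\cdot p_{(1)}$. The
extension is then \emph{principal} in the sense of \cite{BH2} if it is Galois and has
a strong connection, that is, a unital left $B$--linear and $C$--colinear splitting
of the multiplication $B\ot P\to P$.

We can now state our main result.

\begin{proposition}\label{main}
Let $C'$ and $C$ quantize the closed subgroups $K$ and $L$ of $G$, and let $q$ not be
a root of unity.
\begin{itemize}
\item[i)] If $L$ acts freely on $K\bs G$, then $\chi$ is bijective and $B\subset P$ is
a principal extension.
\item[ii)] If $\chi$ is surjective, then $L$ acts freely on a dense open subset of
$K\bs G$.
\item[iii)] If $\chi$ is surjective and both quantizations are strict, then every
point of $K\bs G$ has a finite stabilizer in $L$.
\end{itemize}
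\end{proposition}

For $G=U(n)$ and $q=\pm1$ the comodules of $H$ are again semisimple with the classical
characters \cite{PW}, and our proof of {\it i}) covers these two values as well. So
{\it i}) includes the result of \cite{BCDT} for every real $q\neq0$.

We shall deduce {\it i}) from a criterion which does not refer to a classical limit.
Until the end of the proof of Proposition \ref{crit}, let $H$ be any complex Hopf
algebra with bijective antipode, $C$ any cosemisimple right quotient, and $P$ any right
$H$--comodule algebra, with coaction $\Delta$. Equivariant matrices are still defined
by (\ref{equiv}). In this setting it is known that \emph{if $\chi$ is surjective, then
it is bijective and the extension is principal} (\cite[Theorem 4.6]{Brz},
\cite[Theorem 5.9]{SS}).

For a $C$--comodule $W$ with matrix $c$, let $P^W$ be the left $P$--module of rows of
length $\dim W$, and put
$$
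\Gamma(W)=\Big\{x\in P^W\;\Big|\;\Delta_rx_j=\sum_ix_i\ot c_{ij}\Big\}\;,\qquad
N(W)=P^W/P\,\Gamma(W)\;.
$$
The left $B$--module $\Gamma(W)\simeq\Hom^C(W,P)$ is the module of sections of an
associated bundle. Both constructions are additive in $W$, and $N(\Co)=0$ because
$1\in\Gamma(\Co)$.

\begin{lemma}\label{rows}
\begin{itemize}
\item[a)] If $N(W)=0$, then $P\ot c_{ij}$ lies in the image of $\chi$ for all $i,j$.
If $\chi$ is surjective, then $N(W)=0$ for every $W$.
\item[b)] If $\phi:W\to W'$ is $C$--colinear, then $\Gamma(W')\phi\subset\Gamma(W)$.
\item[c)] If $z$ is equivariant from $X$ to $Y$, then
$\Gamma(W\ot Y)(\id_W\ot z)\subset\Gamma(W\ot X)$.
\end{itemize}
\end{lemma}
\pf a) If $\sum_\alpha p_\alpha x^\alpha_k=\delta_{ik}$ with $x^\alpha\in\Gamma(W)$,
then $\chi(\sum_\alpha p_\alpha\ot x_j^\alpha)=1\ot c_{ij}$. For the second claim we
may take $W$ simple. The $c_{ij}$ are then linearly independent, and the
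$W$--isotypic part of $P$ is spanned by entries of rows in $\Gamma(W)$. Projecting onto
that part, we can write
$1\ot c_{i1}=\chi(\sum_{\alpha,l}p_{\alpha l}\ot x_l^\alpha)$ with
$x^\alpha\in\Gamma(W)$. The coefficient of $c_{k1}$ gives
$\sum_\alpha p_{\alpha1}x^\alpha_k=\delta_{ik}$.

Part b) is composition of colinear maps. For c), let $x\in\Gamma(W\ot Y)$ and
$x'_{jm}=\sum_lx_{jl}z_{lm}$. Then
$$
\Delta_rx'_{jm}=\sum_l\Delta_r(x_{jl})\Delta(z_{lm})
=\sum x_{ik}z_{ab}\ot c_{ij}\cdot v_{kl}S(v_{la})u_{bm}
=\sum_{i,b}x'_{ib}\ot c_{ij}\cdot u_{bm}\;,
$$
as required. \fidi

We shall use the following finiteness property of an algebra.

\medskip\noindent
(F) {\it For every finitely generated subring $\Lambda$, each nonzero finitely
generated $\Lambda$--submodule of a left module over the algebra has a nonzero
quotient with finitely many elements.}

\medskip\noindent
Subrings are unital, and are generated over $\Z$.

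Suppose that $U_1,\ldots,U_m$ are nonzero $H$--comodules whose matrix coefficients
generate the algebra $H$, and that $U_i\ot U_j\simeq U_j\ot U_i$. For $n\in\Na^m$ put
$U^n=U_1^{\ot n_1}\ot\cdots\ot U_m^{\ot n_m}$. For $f\in\Na[y_1,\ldots,y_m]$ let $f(U)$
be the corresponding direct sum of the $U^n$. We define two ideals of
$\Co[y_1,\ldots,y_m]$. The ideal $I_C$ is generated by the differences $f-g$ such that
$f(U)\simeq g(U)$ over $C$. The ideal $I_P$ is generated by the differences $f-g$ for
which there is an invertible equivariant matrix from $f(U)$ to $g(U)$.

\begin{proposition}\label{crit}
Suppose that $P$ has property {\rm(F)} and that $I_C+I_P$ has no zero in $\Co^m$ other
than $\delta=(\dim U_1,\ldots,\dim U_m)$. Then $\chi$ is bijective and $B\subset P$ is
principal.
\end{proposition}
\pf The coefficients of the $U^n$ span $H$. By Lemma \ref{rows}a and the theorem quoted
above, it is enough to prove that $N(U^n)=0$ for all $n$. Suppose that
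$N(U^{n_0})\neq0$.

Choose finitely many generators $f-g$ of $I_C$ of the defining form, with
$C$--isomorphisms $\phi:f(U)\to g(U)$. Choose in the same way finitely many generators
of $I_P$, with invertible equivariant matrices $z$. Choose also $H$--isomorphisms
$\sigma_{ij}:U_i\ot U_j\to U_j\ot U_i$. Let $\Lambda\subset P$ be the subring generated
by the entries of these finitely many matrices and of their inverses.

For an $H$--comodule $X$ let $N_\Lambda(X)$ be the $\Lambda$--submodule of $N(X)$
generated by the classes of the unit rows. By (F), $N_\Lambda(U^{n_0})$ has a nonzero
finite quotient $E$. Define
$$
d(X)=\log\big|\Hom_\Lambda(N_\Lambda(X),E)\big|\;.
$$
This function is additive on direct sums. Since $N_\Lambda(X)$ has $\dim X$ generators,
\begin{equation}\label{bound}
0\leq d(X)\leq\dim X\,\log|E|\;,\qquad d(\Co)=0\;,\qquad d(U^{n_0})>0\;.
\end{equation}

Right multiplication by a matrix which is invertible over $\Lambda$ and carries
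$\Gamma(Y)$ onto $\Gamma(X)$ induces an isomorphism $N_\Lambda(Y)\simeq N_\Lambda(X)$.
By Lemma \ref{rows}b,c this applies to permutations of a basis and to all the matrices
$$
\id\ot\sigma_{ij}\ot\id\;,\qquad\phi\ot\id_{U^n}\;,\qquad\id_{U^n}\ot z\;.
$$
The first family shows that the value of $d$ on a tensor product of the $U_i$ does not
depend on the order of the factors. The other two then show that the linear functional
$y^n\mapsto d(U^n)$ vanishes on $y^n(f-g)$ for every $n$ and every chosen generator.
So it vanishes on $I_C+I_P$.

By the Nullstellensatz this ideal contains $(y_i-\delta_i)^s$ for some $s$ and all $i$.
Hence the function
$$
n\longmapsto d(U^n)/\dim U^n
$$
on $\Na^m$ has vanishing $s$--th difference in each variable, and so is a polynomial in
each variable. It is bounded by (\ref{bound}), and therefore constant. But it is zero
at $n=0$ and positive at $n=n_0$, a contradiction. \fidi

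We return to $H=\A(G_q)$ and to the algebra (\ref{P}). The proof of the following Lemma
is given in Section 4.

\begin{lemma}\label{F}
The algebras $H$ and $P$ have property {\rm(F)}.
\end{lemma}

\noindent{\it Proof of Proposition \ref{main}}. We prove {\it i}); parts {\it ii}) and
{\it iii}) are proved in Section 4. The representation ring $R(G)$ is finitely
generated, and $R(K)$ and $R(L)$ are finite modules over it \cite[\S3]{Se}. Choose
nonzero representations $U_1,\ldots,U_m$ which generate $R(G)$. Every $V_\lambda$ is
then a summand of some $U^n$, so their coefficients generate $H$. By Lemma \ref{basic}a,c
the ideal $I_C$ contains the kernel of $\Z[y]\to R(L)$, and $I_P$ contains the kernel of
$\Z[y]\to R(K)$.

A zero of $I_C+I_P$ thus defines a homomorphism $\varphi:R(G)\to\Co$ which factors
through the images of $R(G)$ in $R(K)$ and in $R(L)$. By finiteness it extends to $R(K)$
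and to $R(L)$. Now $R(K)\ot\Co$ is the algebra of conjugation invariant regular
functions on the reductive group $K_\Co$, so each of its characters is evaluation at an
element of $K_\Co$. We may replace this element by its semisimple part. Therefore
$\varphi$ is evaluation at a semisimple $k\in K_\Co$, and also at a semisimple
$l\in L_\Co$. Characters separate the semisimple classes of $G_\Co$, so $k=glg^{-1}$ with
$g\in G_\Co$.

Suppose that $k\neq1$. The Zariski closure of the group generated by $k$ is a nontrivial
diagonalizable subgroup of $K_\Co\cap gL_\Co g^{-1}$, and it contains an element
$a\neq1$ of finite order. Then $a$ is conjugate in $K_\Co$ to an element of $K$, and
$g^{-1}ag$ is conjugate in $L_\Co$ to an element of $L$. All characters of $G$ agree on
these two elements, so they are conjugate in $G$. Hence a nontrivial element of $L$
fixes a point of $K\bs G$, against the hypothesis. So $k=1$ and the zero is $\delta$.
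The claim follows from Lemma \ref{F} and Proposition \ref{crit}. \fidi

For the higher rank versions of the instanton bundle we obtain a complete answer.

\begin{corollary}
Let $n\geq2$, $0\leq k\leq2n$, and let $q$ not be a root of unity. The coaction of
$\A(SU_q(n))$ on the quantum Stiefel manifold $U_q(k)\bs U_q(2n)$ defined by
{\rm(\ref{diag})} is Galois if and only if $k\leq3$. In that case it is principal.
\end{corollary}
\pf A nontrivial element of $SU(n)$ has at least two eigenvalues different from $1$,
counted with multiplicity, so a nontrivial element of $L$ has at least four. An element
of $U(k)$ has at most $k$. Hence the action is free for $k\leq3$. For $k\geq4$ the image
in $L$ of the circle ${\rm diag}(w,w^{-1},1,\ldots,1)$ is conjugate to a subgroup of
$U(k)$, and Proposition \ref{main}\,{\it iii}) applies. \fidi

The gap between {\it i}) and {\it ii}), {\it iii}) cannot be closed by any condition on
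the classical action. Let $q$ be real with $q^2\neq0,1$, and let $P=\A(\sphere^7_q)$,
with generators $z_i=t_{4i}$ and $z_i^*$. Let $L_i\subset T$ be the group of order two
which changes the sign of the $i$--th coordinate, and let $\theta$ be its nontrivial
character. The groups $L_1$ and $L_4$ are conjugate, so their classical actions are
isomorphic; they are not free. The relations of the sphere give
$z_4^*z_4-q^2z_4z_4^*=1-q^2$, so for $L_4$
$$
\chi(z_4^*\ot z_4-q^2z_4\ot z_4^*)=(1-q^2)\ot\theta\;,
$$
and the extension is Galois. For $L_1$ every odd element of $P$ is killed by the counit,
so $1\ot\theta$ is not in the image of $\chi$. That quantization can remove finite
isotropy was observed for the quantum teardrops in \cite{BF}.

\section{Proof of property (F) and of the converse}

\subsection{Proof of Lemma \ref{F}}

Property (F) passes from an algebra $H'$ to a subalgebra $P'$ which is a direct summand
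of it as a right $P'$--module, because every left $P'$--module $N$ then embeds in
$H'\ot_{P'}N$. By Lemma \ref{basic}b it is enough to treat $H$. Moreover $G$ has a finite
cover $\tilde G$ which is a product of a torus and of simply connected simple groups, and
$H$ is the degree zero part of a grading of $\A(\tilde G_q)$ by a finite abelian group.
So we may assume that $G=\tilde G$.

We use three known results.
\begin{itemize}
\item[1)] There is a finitely generated $\Z[v,v^{-1}]$--algebra $\Oo$, free as a module,
whose specialization over $\Co$ at $v=q$ is $H$ \cite[3.1--3.3]{Lu}. Its specialization
over $\Co$ at a root of unity $\zeta$ of prime order $\ell>3$ is a finite module over its
centre \cite[Theorem 7.2]{DL}. (See \cite{BR} for the agreement of the two integral
forms. The torus factor only adds central Laurent variables.)
\item[2)] In a finitely generated subring of $\Co$ the equation $x+y=1$ has only finitely
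many solutions in units \cite{La}.
\item[3)] A simple module over a finitely generated algebra over a field is finite
dimensional if the algebra satisfies a polynomial identity \cite[13.10.3]{MR}.
\end{itemize}
For a subring $A\subset\Co$ containing $q^{\pm1}$ we write $\Oo_A=\Oo\ot A$, which is a
subring of $H$. The next Lemma is a generic freeness statement of the kind introduced by
Hall \cite{Ha}. The use of the $R$--matrix in its proof follows \cite[I.8]{BG}.

\begin{lemma}\label{gf}
Every finite subset of $H$ lies in $\Oo_A$ for a finitely generated subring
$A\subset\Co$ with the following property. For every finitely generated $\Oo_A$--module
$M$ there is a nonzero $f\in A$ such that $M[1/f]$ is free over $A[1/f]$.
\end{lemma}
\pf Choose a comodule with a weight basis whose coefficients $t_{ij}$ generate $H$. Let
$h_i\in\Z$ be the value of the $i$--th weight on the sum of the positive coroots. The
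$R$--matrix gives the relations
\begin{equation}\label{rtt}
\sum_{a,b}{\sf R}_{ik,ab}\,t_{aj}t_{bl}=\sum_{a,b}t_{kb}t_{ia}\,{\sf R}_{ab,jl}\;.
\end{equation}
The diagonal entries of ${\sf R}$ are nonzero, and an off--diagonal entry
${\sf R}_{ik,ab}$ vanishes unless $h_i-h_a=h_b-h_k>0$ \cite[Chapter 7]{J}. (With the
opposite convention, change the sign of all the $h_i$.)

Give $t_{ij}$ the degree $c-(h_i-h_j)^2$, where the integer $c$ is so large that all
degrees are positive. Suppose that $\eta=h_i-h_j$ is at most $\eta'=h_k-h_l$. Apart from
the multiples of $t_{ij}t_{kl}$ and $t_{kl}t_{ij}$, each term of (\ref{rtt}) is a product
of two generators for which these differences are $\eta-s$ and $\eta'+s$, with $s>0$.
Such a product has smaller degree. So any two generators commute up to a nonzero scalar
and terms of smaller degree.

Take $A$ finitely generated and so large that $\Oo_A$ contains the given subset and is
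generated over $A$ by the $t_{ij}$, and that $A$ contains the entries of ${\sf R}$ and
the inverses of its diagonal entries. Enumerate the generators, and order the exponents
$\nu$ of the ordered monomials $t^\nu$ first by degree and then lexicographically. These
monomials span $\Oo_A$, and $t^\mu t^\nu$ is a unit times $t^{\mu+\nu}$ plus a
combination of smaller monomials.

Since $M$ is an iterated extension of cyclic modules, we may assume that it is generated
by one element $w$. Let ${\mathfrak a}_\nu$ be the ideal of those $a\in A$ for which
$at^\nu w\in\sum_{\mu<\nu}At^\mu w$. Then $M$ has an increasing exhaustive filtration
with factors $A/{\mathfrak a}_\nu$, and ${\mathfrak a}_\nu\subset{\mathfrak a}_{\nu+\mu}$.
By Dickson's lemma the set of $\nu$ with ${\mathfrak a}_\nu\neq0$ has finitely many
minimal elements for the componentwise order. So some $f\neq0$ lies in all the nonzero
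${\mathfrak a}_\nu$. After $f$ is inverted, every factor is zero or free. \fidi

Let now $\Lambda\subset H$ be a finitely generated subring and $N_0$ a nonzero finitely
generated $\Lambda$--submodule of an $H$--module. Take $A$ as in Lemma \ref{gf} with
$\Lambda\subset\Oo_A$, and put $M=\Oo_AN_0$. After adjoining $1/f$ and $1/(q-1)$ to $A$,
we may assume that $M$ is a nonzero free $A$--module and that $q-1$ is a unit.

The powers of $q$ are distinct units. By 2) there is a prime $\ell>3$ such that
$1-q^\ell$ lies in a maximal ideal ${\mathfrak m}$ of $A$. The field
${\mathbb F}=A/{\mathfrak m}$ is finite, and $1+q+\cdots+q^{\ell-1}=0$ in ${\mathbb F}$.
So the map $\Z[v,v^{-1}]\to{\mathbb F}$ factors through $\Z[\zeta]$, where $\zeta$ has
order $\ell$. By 1), the ring $\Oo\ot\Z[\zeta]$ embeds in an algebra which is finite over
its centre, and so it satisfies a standard identity. This identity is multilinear, hence
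it also holds in $\Oo\ot{\mathbb F}$.

The nonzero finitely generated $\Oo\ot{\mathbb F}$--module $M/{\mathfrak m}M$ has a simple
quotient, which is finite by 3). The image of $N_0$ generates this quotient, so it is a
nonzero finite quotient of $N_0$.

Finally let $G=U(n)$ and $q=\pm1$. The standard generators of $H$ then commute up to
sign. So every finitely generated subring lies in a subring which is a finite module over
a finitely generated central subring $Z$. A nonzero finitely generated module $M$ over it
has the nonzero finite quotient $M/{\mathfrak m}M$ for some maximal ideal
${\mathfrak m}$ of $Z$, and we conclude as before. \fidi

\subsection{Proof of Proposition \ref{main}\,{\it ii})}

We compare the growth of the modules of sections in the quantum and in the classical
case. With $U_1,\ldots,U_m$ generating $R(G)$, let $H_s$ be the span of the coefficients
of $(\Co\oplus U_1\oplus\cdots\oplus U_m)^{\ot s}$. These spaces form an exhaustive algebra
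filtration of $H$ whose dimensions are the classical ones, so they grow polynomially. Let
$h_X(s)$ be the dimension of the space of rows in $\Gamma(X)$ with entries in $H_s$. By
Lemma \ref{basic}c the multiplicity of $V_\lambda$ in $P$ is $\dim V_\lambda^K$. Together
with (\ref{homs}) this gives
$$
h_X(s)=\sum_\lambda\dim V_\lambda^K\,\dim\Hom_L(X,V_\lambda)\;,
$$
where the sum runs over the $V_\lambda$ occurring in $H_s$. So $h_X$ is the same function
as for $q=1$.

Let $X$ be a faithful unitary representation of $G$, of dimension $n$. By Lemma
\ref{rows}a, $\Gamma(X)$ generates $P^X$. The algebra $H$ embeds in a division ring,
since $\A(\tilde G_q)$ is a noetherian domain \cite[I.8]{BG}. So $\Gamma(X)$ contains $n$
rows which are left linearly independent over $H$, and in particular over $B$. It follows
that
\begin{equation}\label{low}
n\,h_\Co(s)\leq h_X(s+c)
\end{equation}
for some constant $c$ and all $s$.

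For $q=1$ the sections are the polynomial row--valued functions on $G$ with
$x(kgl)=x(g)u(l)$. Let $\rho$ be the largest dimension of the span of their values at a
point, and choose sections $x^1,\ldots,x^\rho$ which are independent at some point. As $G$
is connected, they are independent on a dense open set $\Omega$, and there they span the
values of all sections. The pointwise hermitian products with $x^1,\ldots,x^\rho$
therefore embed the space of sections in $\rho$ copies of the algebra of invariant
functions. This embedding raises the filtration degree by a bounded amount, so
\begin{equation}\label{up}
h_X(s)\leq\rho\,h_\Co(s+c')\;.
\end{equation}
Since $h_\Co\geq1$ grows polynomially, (\ref{low}) and (\ref{up}) force $\rho=n$. If
$g\in\Omega$ and $kgl=g$, then $x^a(g)=x^a(g)u(l)$ for all $a$. Hence $u(l)=1$ and $l=1$.
\fidi

\subsection{Proof of Proposition \ref{main}\,{\it iii})}

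Suppose that some stabilizer is infinite. Then there is a nontrivial one--parameter
subgroup $\gamma$ of $T$ which is conjugate both into $K$ and into $L$. It acts on vectors
of weight $\mu$ by $e^{is\xi(\mu)}$, for a nonzero real linear form $\xi$. Using the Weyl
group we may assume that $\xi\geq0$ on the positive roots. Let $P_+$ and $P_-$ be the sums
of the weight spaces of $P$ on which $\xi$ is positive and negative, respectively.

Classically $P_+$ and $P_-$ vanish at a fixed point of $\gamma$. The following Lemma is
the quantum substitute for this fact. Its proof uses the triangularity of the fusion of
intertwiners, as in \cite{EV}.

\begin{lemma}\label{fixed}
If $C'$ is a strict quantization of $K$ and $\gamma$ is conjugate into $K$, then
$HP_+\neq H$ and $P_+H\neq H$.
\end{lemma}
\pf Fix highest weight vectors $v_\lambda\in V_\lambda$. For an $H$--colinear map
$\Phi:V_\lambda\to V_\nu\ot Z$ write $\Phi v_\lambda=v_\nu\ot\langle\Phi\rangle+\cdots$,
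where the omitted terms have lower weight in the first factor. The vector
$\langle\Phi\rangle$ lies in the weight space $Z_{\lambda-\nu}$. It determines $\Phi$,
because in a nonzero highest weight vector of $V_\nu\ot Z$ the first factors of maximal
weight are themselves highest weight vectors. If $\lambda$ is far enough from the walls,
then $V_\lambda$ has multiplicity $\dim Z_{\lambda-\nu}$ in $V_\nu\ot Z$ by the character
formula. In that case every vector of $Z_{\lambda-\nu}$ is of the form
$\langle\Phi\rangle$.

Suppose that $HP_+=H$. By Lemma \ref{basic}b we get $1\in PP_+$. Taking the component of
weight zero, we find a finite dimensional subcomodule $Z\subset P$ and an element
$$
w\in Q=\bigoplus_{\xi(\mu)>0}Z_{-\mu}\ot Z_\mu
$$
which the multiplication $m_P$ sends to $1$. Fix $\lambda$ far from the walls. For
$a\in Z_{-\mu}$ and $b\in Z_\mu$ let
$$
\Phi_b:V_\lambda\to V_{\lambda-\mu}\ot Z\;,\qquad\Phi_a:V_{\lambda-\mu}\to V_\lambda\ot Z
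$$
be the maps with $\langle\Phi_b\rangle=b$ and $\langle\Phi_a\rangle=a$. Then
$\langle(\Phi_a\ot\id)\Phi_b\rangle$ equals $a\ot b$ plus terms in
$Z_{-\mu-\beta}\ot Z_{\mu+\beta}$, where $\beta$ is a nonzero sum of positive roots. Since
$\xi(\beta)\geq0$, this defines a unitriangular endomorphism of $Q$, and $w$ lies in its
image. So there is a finite sum $\Phi=\sum_j(\Phi_{a_j}\ot\id)\Phi_{b_j}$ with
$\langle\Phi\rangle=w$, where $b_j$ has weight $\mu_j$ and $\xi(\mu_j)>0$.

We have $\langle(\id\ot m_P)\Phi\rangle=1$, so $(\id\ot m_P)\Phi$ is the map
$x\mapsto x\ot1$. Put $Y=\bigoplus_jV_{\lambda-\mu_j}$. The $\Phi_{b_j}$ form an
equivariant matrix $z$ from $V_\lambda$ to $Y$, the $\Phi_{a_j}$ form an equivariant matrix
$z'$ from $Y$ to $V_\lambda$, and $z'z=1$. By Lemma \ref{basic}c, $V_\lambda$ embeds in $Y$
over $C'$, and by strictness also over $K$. As $\gamma$ is conjugate into $K$, the value
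$\xi(\lambda)$ is then taken by $\xi$ on a weight of $Y$. This is impossible, because on
these weights $\xi$ is at most $\max_j\xi(\lambda-\mu_j)$.

If $P_+H=H$, then Lemma \ref{basic}b gives $1\in P_+P_-$. We repeat the construction with
maps $V_\lambda\to Z\ot V_{\lambda-\mu}$ and $V_{\lambda-\mu}\to Z\ot V_\lambda$, whose
composition has leading term $b\ot a$. We obtain colinear maps $V_\lambda\to P\ot Y$ and
$Y\to P\ot V_\lambda$, with $Y$ of the same form as before. Write them as
$e_j\mapsto\sum_iz_{ji}\ot e_i$ and $e_i\mapsto\sum_kz'_{ik}\ot e_k$, so that $zz'=1$. If
$u$ and $v$ are the matrices of $V_\lambda$ and $Y$, colinearity of the second map reads
$$
\Delta z'=v_2^t\,z'_1\,(u_2^t)^{-1}=\bar v_2^{-1}z'_1\bar u_2\;.
$$
So $z'$ is equivariant from $\bar V_\lambda$ to $\bar Y$ and has a left inverse. Hence
$\bar V_\lambda$ embeds in $\bar Y$ over $K$, which gives the same contradiction. \fidi

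We also need the Lemma for $L$. Let $D=\{h\in H\,|\,(\id\ot r)\Delta h=h\ot e\}$, a
subalgebra with $\Delta D\subset H\ot D$. The left quotient $C''=H/S(\R)$ is the coalgebra
opposite to $C$. A map $X\to Y$ is $C''$--colinear exactly when its transpose
$\bar Y\to\bar X$ is $C$--colinear. So $C''$ is a strict quantization of $L$, and its
algebra (\ref{P}) is $P'=S(D)$. Grade $D$ by transporting the weights of $P'$ through $S$,
and put $D_+=S^{-1}(P'_+)$. Lemma \ref{fixed}, applied to $P$ and to $P'$, gives
\begin{equation}\label{proper}
HP_+\neq H\;,\qquad HD_+\neq H\;.
\end{equation}

Choose an $H$--comodule $X$ with a weight basis, whose $j$--th vector has a weight $\mu$
with $\xi(\mu)>0$, and let $u$ be its matrix. For $x\in\Gamma(X)$ the row $y=xu^{-1}$ has
entries in $D$, since
$(\id\ot r)\Delta y=(\id\ot r)(x_1u_2u_2^{-1}u_1^{-1})=y\ot e$. So the row
$$
\hat x=\Delta(x)\,u_2^{-1}=\Delta(y)\,u_1
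$$
has entries in $(P\ot H)\cap(H\ot D)=P\ot D$.

Each $\tau\in T$ is a character of $H$. It defines the automorphisms
$\rho_\tau=(\id\ot\tau)\Delta$ and $\lambda_\tau=(\tau^{-1}\ot\id)\Delta$. The weights of
$P$ are the eigencharacters of $\rho_\tau$. Those of $D$ are the eigencharacters of
$\lambda_\tau$, because $S\lambda_\tau=\rho_\tau S$. From
$(\rho_\tau\ot\lambda_\tau)\Delta=\Delta$ and $\lambda_\tau(u^{-1})=u^{-1}\tau(u)$ we see
that $\hat x_j$ has total weight $\mu$. Therefore
\begin{equation}\label{split}
\hat x_j\in P_+\ot D+P\ot D_+\;.
\end{equation}

If $\chi$ is surjective, Lemma \ref{rows}a gives columns $p_\alpha$ and rows
$x^\alpha\in\Gamma(X)$ such that $\sum_\alpha p_\alpha x^\alpha$ is the identity matrix.
Then $\sum_\alpha u_2\Delta(p_\alpha)\hat x^\alpha$ is the identity matrix too. Its
$(j,j)$ entry and (\ref{split}) give $1\ot1\in HP_+\ot H+H\ot HD_+$. This contradicts
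(\ref{proper}) and completes the proof of Proposition \ref{main}. \fidi

\section{Conclusions}

For strict quantizations, free classical actions give Galois extensions, and Galois
extensions come only from generically free actions with finite stabilizers. In particular
the Galois property is equivalent to classical freeness whenever all stabilizers are
connected. When there are nontrivial finite stabilizers the answer can depend on the
quantization, and we do not give a general criterion for that case. Our argument is also
not constructive. It does not produce a translation map, and it does not decide the
conjecture of \cite{BCDT} that their recursion lifts to a strong connection.

By principality the modules $\Gamma(W)$ are finitely generated and projective over $B$
\cite{BH2}. Lemmas \ref{basic} and \ref{rows}c give relations among them: if $X\simeq Y$
over $K$, then
\begin{equation}\label{kth}
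\Gamma(W\ot X)\simeq\Gamma(W\ot Y)
\end{equation}
as left $B$--modules, for every $C$--comodule $W$.

For the instanton bundle these relations determine the charges of all associated bundles,
a computation proposed at the end of \cite{BCDT}; compare \cite{DLP} for the symplectic
four--sphere. The even and odd parts of the exterior algebra of $\Co^4$ are isomorphic over
$U(3)$. On the maximal torus of $L$ their characters differ by $(w-2+w^{-1})^2$, and the
character of $W\ot X$ is the product of the characters. Let $\kappa_n\in K_0(B)$ be the
class of the bundle associated to the simple comodule of dimension $n$, and put
$\kappa_0=0$, $\kappa_{-1}=-\kappa_1$. Then (\ref{kth}) gives
$$
\kappa_{n+2}-4\kappa_{n+1}+6\kappa_n-4\kappa_{n-1}+\kappa_{n-2}=0\qquad(n\geq1)\;,
$$
and hence
$$
\kappa_n=n\,\kappa_1+\binom{n+1}{3}(\kappa_2-2\kappa_1)\;.
$$
So for any index pairing which vanishes on free modules, the charge of the spin $j$ bundle
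is $\frac23\,j(j+1)(2j+1)$ times that of the spin $1/2$ bundle, as in the classical case.

\end{document}
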